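\documentclass[english]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\az{\A^{\Z^2}}
\def\Tt{T_{\theta}}

\begin{document}
\title[Minimality of the wind-tree model: an elementary proof]{An elementary proof of the minimality of the Ehrenfest wind-tree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'alaga Sabogal and Troubetzkoy proved that a Baire generic wind-tree billiard is minimal and has escape orbits in almost every direction, and that its periodic points are dense. We give a short, self-contained proof of their theorem. It also yields local density of periodic points without their assumption that the size of the trees is rational.
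\end{abstract}
\maketitle

\section{Introduction}
The wind-tree model goes back to the 1912 article of Paul and Tatyana Ehrenfest on statistical mechanics \cite{EhEh}. It is the billiard in the plane outside infinitely many equal, parallel squares, the trees. For periodically placed trees much is known about recurrence \cite{HuLeTr}, \cite{AvHu}, diffusion \cite{DeHuLe} and the failure of ergodicity \cite{FrUl}.

For aperiodic tables, Troubetzkoy proved generic recurrence and density of periodic orbits in a lattice model \cite{Tr}. M\'alaga Sabogal and Troubetzkoy \cite{MSTr1} then let each tree move in its own unit cell. They showed that the generic table is minimal in almost every direction, and has escape orbits and many periodic orbits. Later they obtained generic ergodicity \cite{MSTr2} and unique ergodicity \cite{MSTr3}.

This article gives a simpler proof of the main theorem of \cite{MSTr1}. From that article we keep two ideas. One is approximation by tables in which a ring of trees encloses a polygon, a method descending from \cite{KaZe}. The other is the persistence of periodic orbits. The three main steps are replaced as follows.

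Minimality is proved in \cite{MSTr1} by following the endpoints of a cover by intervals, and their order, through a perturbation. We only use that each point reaches a given interval along a segment of its future or of its past which avoids the corners. This is an open condition, and compactness finishes the argument. A choice between future and past is also made in \cite{MSTr3}, to control Hopf averages.

Escape orbits are built in \cite{MSTr1} from transition maps between successive rings. We deduce them from minimality by taking a limit of long excursions. This is the classical argument behind Gottschalk's theorem \cite{Go}, whose relevance is noted in \cite{MSTr1}, and it works directly for the discontinuous billiard map.

Periodic orbits are obtained in \cite{MSTr1} by two arguments. One uses the density theorem of \cite{BGKT}, which rests on Masur's theorem \cite{Ma}. The other, for trees of rational size, uses the square-tiled case of the Veech dichotomy \cite{Ve}. We replace both by one construction, valid for every size. The two ends of a trajectory are led into the same long corridor, where a very small change of direction joins them. Local density of periodic orbits in compact rational polygons is due to Vorobets \cite{Vo}; we do not need that result either.

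Section \ref{secres} states the theorem and Section \ref{secnot} fixes notation. Sections \ref{secmin}, \ref{secescape} and \ref{secperiod} carry out the three steps, and Section \ref{secgen} comments on their scope. The only classical result on billiards that we use is the minimality criterion of \cite{KaZe}, \cite{Ke}. Its proof is recalled in Appendix \ref{secapp}.

\section{Statement of results}\label{secres}
Fix $r\in[1/4,1/2)$ and put $\A:=[r,1-r]^2$. The \emph{cells} are the squares $c+[0,1]^2$ with $c\in\Z^2$. A parameter $g=(g_c)\in\az$ places in each cell a \emph{tree}, the closed square $c+g_c+[-r,r]^2$. With the product topology $\az$ is compact and metrizable. The table of $g$ is the complement of the interior of the union of the trees.

We follow the conventions of \cite{MSTr1}. A trajectory may start at a corner of a tree, but it stops if it arrives at one. The billiard map $T^g$ acts on pairs $(s,\phi)$, where $s$ is a boundary point and $\phi$ points into the table. It gives the next collision, provided there is one and it is not at a corner. The pairs with $\phi\in[\theta]:=\{\pm\theta,\pm(\theta-\pi)\}$ form an invariant set $\Omega^g_\theta$, and $\Tt^g$ is the restriction of $T^g$ to it.

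The map $\Tt^g$ is \emph{minimal} if every orbit, continued in both time directions as far as it is defined, is dense in $\Omega^g_\theta$. A forward or backward \emph{escape orbit} is an infinite half-orbit which visits each compact set finitely often. Periodic points are \emph{locally dense} if, for all $s$ in a $G_\delta$ subset of full measure of the boundary, $(s,\theta)$ is periodic for a dense set of directions $\theta$ pointing into the table.

\begin{theorem}\label{t1}
For every $r\in[1/4,1/2)$, all parameters $g$ in some dense $G_\delta$ set $\G\subset\az$ have the following properties:
\begin{enumerate}[i)]
\item $\Tt^g$ is minimal and has forward and backward escape orbits for all $\theta$ in a dense $G_\delta$ set of full measure,
\item the periodic points of $T^g$ are dense,
\item the periodic points of $T^g$ are locally dense,
\item the trees are pairwise disjoint.
\end{enumerate}
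\end{theorem}

This is the main theorem of \cite{MSTr1}, except that iii) is stated there only for rational $r$.

\section{Notation and preparatory remarks}\label{secnot}
Put $u:=1-2r$, so that $0<u\le 2r$. From now on no direction is horizontal or vertical. A \emph{saddle connection} is a trajectory from a corner to a corner. It is determined by its ends and the sides it hits, so each table has only countably many. We call $\theta$ \emph{exceptional} if there is one with directions in $[\theta]$.

A tree is \emph{tactful} if it lies in the interior of its cell. We record a point of a tree by its position relative to the center, and a direction in $[\theta]$ by its quadrant. The phase points on a tactful tree in the cell $c$ then form a compact space $K_c$ which does not depend on $g$ or $\theta$, and which is open in $\Omega^g_\theta$. An \emph{interval} is an open segment of a side, together with one of its two outgoing directions.

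We will often use the following elementary fact.
\begin{itemize}
\item[(C)] Suppose that a finite trajectory meets no corner, except possibly at its starting point on a tactful tree. After a small change of the parameter and of the initial condition it hits the same sides, at points which vary continuously.
\end{itemize}

Baire's theorem enters only through the next lemma.

\begin{lemma}\label{lbaire}
Let $Y$ be a segment with normalized Lebesgue measure $\lambda$, let $O\subset\az\times Y$ be open, and put $O_g:=\{y:(g,y)\in O\}$. If $\{g:\lambda(O_g)>1-1/k\}$ is dense for every $k\ge1$, then $\lambda(O_g)=1$ for a dense $G_\delta$ set of $g$.
\end{lemma}

\begin{proof}
If $g_n\to g$, then each point of $O_g$ lies in $O_{g_n}$ for large $n$. By Fatou's lemma $\lambda(O_g)\le\liminf\lambda(O_{g_n})$. So the given dense sets are open, and we intersect them.
\end{proof}

Let $Q_n:=[-n,n]^2$. \emph{Layer} $n$ consists of the cells of $Q_n$ which are not in $Q_{n-1}$. A parameter has a \emph{ring at $n$} if each tree of layer $n$ is pushed into the corner of its cell farthest from the origin, and each tree of layer $n+1$ into the nearest corner. Since $4r\ge1$, each unit edge of $\partial Q_n$ is then covered by two trees, one from each end.

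For $N\ge2$ we call $f$ \emph{$N$-ringed} if it has rings at $N$ and $N+2$ and the trees in $Q_{N-1}$ are tactful (Figure \ref{fig1}). This is a variant of the notion in \cite{MSTr1}. For all large $N$, a given nonempty open subset of $\az$ contains an $N$-ringed parameter, together with all parameters which agree with it in $Q_{N-1}$.

\begin{figure}[t]
\begin{minipage}[b]{0.55\linewidth}
\centering
\begin{tikzpicture}[scale=0.58]
\draw[dotted] (-5,-5) grid (5,5);
\foreach \sx in {-1,1} {\foreach \sy in {-1,1} {
\begin{scope}[xscale=\sx,yscale=\sy]
\foreach \kk/\oo in {1/0.4,2/0,3/0.4,4/0} {\foreach \ii in {0,...,\kk} {
\filldraw[fill=gray!30] (\ii+\oo,\kk+\oo) rectangle +(0.6,0.6);
\filldraw[fill=gray!30] (\kk+\oo,\ii+\oo) rectangle +(0.6,0.6);}}
\end{scope}}}
\foreach \xx/\yy in {0.1/0.25,0.25/-0.85,-0.8/-0.7,-0.85/0.15}
{\filldraw[fill=gray!30] (\xx,\yy) rectangle +(0.6,0.6);}
\draw[line width=2pt] (-0.4,4)--(0.4,4);
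\fill (1,2) circle (0.09);
\node at (1.2,1.7) {\tiny $p$};
\end{tikzpicture}
\end{minipage}%
\begin{minipage}[b]{0.4\linewidth}
\centering
\begin{tikzpicture}[scale=1.1]
\draw[dotted] (-1,0) grid (1,5);
\foreach \kk in {0,1,2} {
\filldraw[fill=gray!30] (0.2,\kk+0.05) rectangle +(0.6,0.6);
\filldraw[fill=gray!30] (-0.8,\kk+0.35) rectangle +(0.6,0.6);}
\filldraw[fill=gray!30] (0.3,3.1) rectangle +(0.6,0.6);
\filldraw[fill=gray!30] (-0.8,3.4) rectangle +(0.6,0.6);
\filldraw[fill=gray!30] (-0.6,4) rectangle +(0.6,0.6);
\filldraw[fill=gray!30] (0.3,4.2) rectangle +(0.6,0.6);
\draw[thick] (0,0)--(0.2,0.25)--(-0.2,0.75)--(0.2,1.25)--(-0.2,1.75)
--(0.2,2.25)--(-0.2,2.75)--(0.3,3.375)--(-0.2,4);
\fill (0,0) circle (0.04) node[below] {\tiny $z$};
\fill (-0.2,4) circle (0.04) node[above] {\tiny $q$};
\end{tikzpicture}
\end{minipage}
\caption{Left: a $2$-ringed parameter, with the point $p$ and the segment $(-u,u)\times\{N+2\}$ used in Lemma \ref{lclose}. Right: the corridor of Lemma \ref{lcorridor}.}\label{fig1}
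\end{figure}

The table of an $N$-ringed parameter contains two compact polygons: the \emph{chamber} inside $\partial Q_N$, and the \emph{annulus} between $\partial Q_N$ and $\partial Q_{N+2}$. Both have connected interior. Indeed, the complement of a tree in its cell is connected. For a cell of the chamber it meets the union of the cell edges in $Q_{N-1}$, and for a cell of the annulus it meets $\partial Q_{N+1}$. These two sets are connected and miss all trees. The classical minimality criterion therefore applies (see Appendix \ref{secapp}).

\begin{lemma}\label{lkeane}
Let $D$ be the chamber or the annulus of an $N$-ringed parameter, and let $\theta$ be non-exceptional. Every infinite forward or backward trajectory in $D$ with directions in $[\theta]$ passes through every interval on $\partial D$.
\end{lemma}

\section{Proof of minimality in Theorem \ref{t1}}\label{secmin}
\begin{proof}
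Fix a cell $c$ and an interval $V$. Let $O(c,V)$ be the set of $(g,\theta)\in\az\times(0,\pi/2)$ such that the tree in $c$ and the tree carrying $V$ are tactful, and every $x\in K_c$ satisfies:
\begin{enumerate}[(a)]
\item $(\Tt^g)^kx\in V$ for some $k\in\Z$;
\item the straight ray issuing from $x$ meets the interior of a tree.
\end{enumerate}
Condition (b) is needed only in Section \ref{secescape}. It is open in $(g,\theta,x)$. So is (a), by (C) applied to the trajectory from $x$ to $V$, run backwards if $k<0$. Since $K_c$ is compact, $O(c,V)$ is open.

Let $f$ be $N$-ringed, with both trees in $Q_{N-1}$, and let $\theta$ be non-exceptional. The trajectory of any $x\in K_c$ stays in the chamber and is infinite in at least one time direction, so Lemma \ref{lkeane} gives (a). A ray violating (b) would cross both rings at corners, and would thus contain a saddle connection. Hence $(f,\theta)\in O(c,V)$ for all but countably many $\theta$.

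Such $f$ are dense, so Lemma \ref{lbaire} applies. We obtain a dense $G_\delta$ set $\G_1$ of parameters $g$ for which $O(c,V)_g$ has full measure for all $c$ and all $V$ with rational endpoints. For $g\in\G_1$ every tree is tactful, which gives iv). The set
$$\Theta_g:=\bigcap_{c,V}O(c,V)_g$$
is a $G_\delta$ of full measure, hence dense. For $\theta\in\Theta_g$ every orbit meets every such $V$, so $\Tt^g$ is minimal. The directions required in i) are those in $[\theta]$ with $\theta\in\Theta_g$.
\end{proof}

\section{Proof of the existence of escape orbits}\label{secescape}
\begin{proof}
Let $g\in\G_1$, $\theta\in\Theta_g$ and $T=\Tt^g$. Fix $K=K_c$ and an interval $V\subset K$. By (b) and compactness, the flights leaving any one tree have bounded length. Hence each $T^k(K)$ is relatively compact. By minimality and (C),
\begin{equation}\label{e1}
\text{every point has a neighborhood which some $T^j$, $j\in\Z$, maps into $V$.}
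\end{equation}

A point of $K$ based at a corner has no preimage, so its forward orbit is dense. This orbit therefore leaves $K\cup T(K)\cup\dots\cup T^n(K)$. Let $x_n$ be its last point in $K$ before it first does so. Then $Tx_n,\dots,T^nx_n$ are defined and lie outside $K$. Along a subsequence, $x_n$ converges to some $x\in K$.

Fix $k\ge1$. Along this subsequence the points $T^kx_n$ have a limit point $y$, and $y\notin K$ because $K$ is open. Take $j$ as in \eqref{e1} for $y$. Then $T^{j+k}x_n\in V$ for infinitely many $n$, which forces $j\le-k$. The trajectory from $T^jy\in V$ to $y$ meets no corner, so $T^{-k}$ is defined and continuous near $y$. It follows that $T^{-k}y=x$. Thus $T^kx$ is defined and lies outside $K$ for every $k\ge1$.

If the sequence $(T^kx)_{k\ge1}$ had a limit point, then by \eqref{e1} it would visit $V$ at arbitrarily late times. So it is a forward escape orbit. Reversing time gives a backward escape orbit.
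\end{proof}

\section{Proof of density and local density of periodic points}\label{secperiod}
Let $e$ be an open side of a tree and $J$ an open arc of directions pointing from $e$ away from that tree. Put
$$O(e,J):=\{(g,s)\in\az\times e:\ (s,\theta)\text{ is $T^g$-periodic for some }\theta\in J\}.$$
We check the hypotheses of Lemma \ref{lbaire}. The first is the persistence of periodic orbits, observed in \cite{MSTr1}.

\begin{lemma}\label{lopen}
The set $O(e,J)$ is open.
\end{lemma}

\begin{proof}
Unfold one period of a periodic point $(s,\theta)$. The linear part of the product of the reflections is diagonal and fixes an oblique vector. So this product is a translation, by a vector $v(g)$ of direction $\theta$. For $(g',s')$ near $(g,s)$, the same sides give a translation by a vector $v(g')$ near $v(g)$. By (C), the trajectory from $s'$ in the direction of $v(g')$ hits these sides. It unfolds to the segment from $s'$ to $s'+v(g')$, so it is periodic.
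\end{proof}

Next we build a corridor of fixed width and arbitrary length, closed by a concave right angle (Figure \ref{fig1}).

\begin{lemma}\label{lcorridor}
Let $M\in\Z$, and let a trajectory of slope $\pm m$, $m\ge1$, arrive from below at a point $z\in(-u,u)\times\{M\}$. There are $\kappa>0$ and, for each $n$, a placement of the trees of the half-strip $S:=[-1,1]\times[M,\infty)$ with the following properties. The continuation $\gamma_n$ of the trajectory from $z$ has length $L_n\ge n$ and ends at the vertex of a concave right angle. Every other parallel trajectory entering $S$ within distance $\kappa$ of it hits the same sides, and then both sides of this angle.
\end{lemma}

\begin{proof}
Take two lines $x=a$ and $x=b$, with $-u<a<0<b<u$ and with $z$ strictly between them. Let the trajectory zigzag upwards between these lines. The heights of its hits on either line form an arithmetic progression of difference $\tau=2m(b-a)$. In each cell of $S$ we can put the tree just outside the strip $a<x<b$, with a side on one of the lines, and slide it vertically. Suppose that
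\begin{equation}\label{e2}
\text{no integer multiple of $\tau$ lies in $[2r,1)$.}
\end{equation}
Two hits on one line which are less than $1$ apart are then less than $2r$ apart. So, as long as no hit has integer height, each tree can be slid until the interior of its side contains all the hits in its cell. The zigzag is then a billiard trajectory.

The width $b-a$ can take any value in $[u,2u)$, so we can make $\tau$ the power $2^k$, $k\in\Z$, which lies in $[2mu,4mu)$. Either $\tau\ge1$, or the largest multiple of $\tau$ below $1$ is $1-\tau<1-u=2r$. Hence \eqref{e2} holds, and it still holds if $\tau$ is slightly increased.

\emph{The repeated piece.} This zigzag has the integer period $H=\max(1,\tau)$ in height. Shift both lines slightly so that no hit has integer height, and place the trees of $H$ rows as above. They carry the trajectory from $z$ to $z+(0,H)$, where it has its original direction.

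\emph{The end piece.} Start again from $z$ and let $b$ increase slightly. The height of the $j$-th hit varies continuously, and by more than $1$ if $j$ is large. So for some $b$ a hit has integer height. Let $q$ be the first such hit, and place the trees of the rows below $q$ as above. By \eqref{e2}, the last tree on the line of $q$ can be pushed to the top of its cell, so that $q$ is one of its corners. Push the tree of the cell above it down and against the line $x=0$. As $0<|a|,b<2r$, these two trees form a concave right angle at $q$.

Now stack $n$ copies of the repeated piece, followed by the end piece. By continuity, each of the two pieces has the required property for parallel trajectories within some distance $\kappa$. Parallel trajectories keep their distance, so the same $\kappa$ serves for all $n$.
\end{proof}

\begin{lemma}\label{lclose}
Let $f$ be $N$-ringed, with the tree of $e$ in $Q_{N-1}$. There are parameters $g_n$, equal to $f$ in $Q_N$, such that all but countably many $s\in e$ lie in $O(e,J)_{g_n}$ for all large $n$.
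\end{lemma}

\begin{proof}
Choose $\theta\in J$ non-exceptional for $f$. After exchanging the coordinates if necessary, $|\tan\theta|\ge1$. Put $M=N+2$.

\emph{Joining the chamber to the corridor.} Two trees of the inner ring touch at their corners at $p=(1,N)$. The chamber lies to the lower right of $p$ and the annulus to the upper left. Let $\gamma$ be the trajectory which leaves $p$ to the upper left with direction in $[\theta]$. It is infinite, so by Lemma \ref{lkeane} it hits the segment $(-u,u)\times\{M\}$ of the boundary of the annulus. Let $z$ be its first hit there. Before $z$ it touches no tree of $S$. Place these trees as in Lemma \ref{lcorridor}.

Next slide the tree with lower left corner $p$ to the right by a small $w>0$. This opens a window $W=(1,1+w)\times\{N\}$ and does not otherwise change the chamber. A trajectory leaving through $W$ heads to the upper left, either at once or after one reflection on the moved tree at distance $O(w)$ from $p$. By continuity along $\gamma$, we can fix $w$, independently of $n$, so that all these trajectories enter $S$ parallel to $\gamma_n$ and within $\kappa/3$ of it. This defines $g_n$.

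\emph{Closing the trajectories.} For all but countably many $s\in e$, the trajectory of $(s,\theta)$ in the closed chamber never meets a corner or an endpoint of $W$. Fix such an $s$. By Lemma \ref{lkeane}, both the future and the reversed past of $(s,\theta)$ reach $W$. In the table $g_n$ both therefore enter $S$ and follow $\gamma_n$ towards its end $q$. Their portions before $S$ do not depend on $n$.

Unfold these two trajectories, keeping their last segments in place. They become parallel segments of length $L_n+O(1)$, which start at points $P^+$ and $P^-$ and whose lines pass within $\kappa/3$ of $q$. Turn both about their starting points until they are parallel to $q-\frac12(P^++P^-)$. The two lines are then symmetric with respect to $q$, and the angle turned is at most
$$\frac{\kappa/3+o(1)}{L_n}\qquad(n\to\infty).$$
So the portions before $S$ move by $o(1)$, and the remaining portions stay within $2\kappa/3+o(1)$ of the unfolded $\gamma_n$. By (C) and Lemma \ref{lcorridor}, for large $n$ the turned segments fold back to trajectories which hit the same sides as before. Their slopes have equal absolute value. Hence they are the future and the reversed past of one point $(s,\theta_n)$, with $\theta_n\in J$.

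Two reflections in the sides of a right angle send a ray back along the line symmetric to it with respect to the vertex. So the future of $(s,\theta_n)$ returns along its past, and $(s,\theta_n)$ is periodic, unless both lines pass through $q$. In that case $s$ lies on a saddle connection of $g_n$. Over all $n$, this excludes only countably many $s$.
\end{proof}

\begin{proof}[Proof of ii) and iii)]
In Lemma \ref{lclose} we have $\lambda(O(e,J)_{g_n})\to1$ by Fatou's lemma, and $f$ can be chosen so that all the $g_n$ lie in a given nonempty open set. Thus Lemma \ref{lbaire} applies to $O(e,J)$. Let $e$ run over all sides and $J$ over a countable basis of arcs. We obtain a dense $G_\delta$ set $\G_2$ on which all the sets $O(e,J)_g$ have full measure.

Put $\G:=\G_1\cap\G_2$ and let $g\in\G$. The sides are disjoint open subsets of the boundary, so $\bigcup_e\bigcap_JO(e,J)_g$ is a $G_\delta$ set of full measure. At each of its points the periodic directions are dense. This proves iii). A set of full measure is dense, so ii) follows.
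\end{proof}

\section{Generalizations}\label{secgen}
1) Lemma \ref{lbaire} holds for any Borel probability measure, and the sets discarded in Section \ref{secmin} and Lemma \ref{lclose} are countable. So the sets in i) and iii) can also be required to have full measure for any non-atomic probability measures, chosen in advance, on the directions and on the sides.

2) Theorem \ref{t1}, like the statement in \cite{MSTr1}, lets the set of directions depend on $g$. The proof in \cite{MSTr1} is phrased with a single set, but the dependence cannot be removed. Indeed, the facing upper corners of two horizontally adjacent tactful trees are joined by a saddle connection, whose direction is a continuous open function of $g$. Given any dense $G_\delta$ set of directions, this direction belongs to it for generic $g$. A saddle connection is a finite orbit, so that direction is not minimal.

\appendix
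\section{Minimality inside the rings}\label{secapp}
We recall the standard argument; see \cite{KaZe}, \cite{Ke} and \cite[Theorem 1.8]{MaTa}.

\begin{proof}[Proof of Lemma \ref{lkeane}]
Glue four copies of $D$, one for each direction in $[\theta]$, according to the reflection law, and remove the finitely many points over the corners. The resulting flat surface $X$ has finite area. It is connected, because $D$ has connected interior and has both horizontal and vertical sides. The billiard becomes a straight-line flow on $X$ without saddle connections. It has no closed orbit either, since a closed orbit pushed sideways until it meets a corner produces a saddle connection.

Let $I\subset X$ be a closed segment in the given interval. Finitely many orbits end at a corner or arrive at an endpoint of $I$. Trace each of them backwards to its first meeting with the interior of $I$, if there is one. These points cut $I$ into finitely many open segments. Each segment flows in one piece until it returns to $I$, which it must do because the area is finite. We get finitely many flow boxes with both ends on $I$. Their far ends are disjoint and have the same total length as $I$, so they fill $I$ up to a finite set.

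Let $R$ be the closure in $X$ of the union of the boxes. A dense set of points of $R$ stay in $R$ for all positive and negative times. Hence $R$ is invariant, and so is its boundary. This boundary lies in the finitely many edges of the boxes, so an orbit in it would be closed or a saddle connection. It is therefore empty, and $R=X$. Thus every infinite half-orbit meets $I$.
\end{proof}

\end{document}
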